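\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\End}{End}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ess}{\mathrm{ess}}
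\newcommand{\AS}{\mathrm{AS}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Equivariant and Real families index]{Equivariant and Real families index for\\ Boutet de Monvel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the index theorem for families of Boutet de Monvel operators in equivariant and in Real K-theory, as predicted by Melo, Schick and Schrohe. More generally, for any second countable locally compact group acting by fiberwise diffeomorphisms, we classify elliptic families up to stable homotopy and show that their index is that of a K-class on the cotangent bundle of the interior. Neither an invariant metric nor the transmission condition is needed, and the index theorem extends to manifolds with corners.
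\end{abstract}

\maketitle

\begin{center}
{\footnotesize 2020 Mathematics Subject Classification: 19K56, 19K35, 46L80, 58J32}
\end{center}

\section*{Introduction}

Boutet de Monvel's algebra \cite{B} contains the classical elliptic boundary problems on a compact manifold $X$ together with their parametrices. His index theorem attaches to an elliptic element a class in the K-theory of $T^*X^\circ$, where $X^\circ$ is the interior, and identifies the Fredholm index with the topological index of that class. Building on \cite{MNS,MSS1}, Melo, Schick and Schrohe \cite{MSS2} extended the theorem to a bundle $Z\to Y$ with fiber $X$. If $\fA$ is the C$^*$-algebra of operator families and $\fK$ the ideal of compact families, they show that the analytic and the topological index agree as maps $K_1(\fA/\fK)\to K(Y)$. In the remark closing their Section~4 they predict the same for real and for equivariant K-theory.

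We obtain this prediction from a theorem on arbitrary group actions. Let a second countable locally compact group $G$ act on $Z\to Y$ by fiberwise diffeomorphisms. It need not preserve a metric or a collar, and some of its elements may act antilinearly on functions. Let $h_*$ be the K-theory of crossed products by $G$, with arbitrary C$^*$-algebra coefficients, or equivariant E-theory. Elliptic families, possibly acting between different bundles over $Z$ and $\partial Z$, define elements of a relative group $\Ell_*$. Using only their symbols we construct a map $\sym$, and we prove in Theorems \ref{class} and \ref{main} that
\begin{equation}\label{intro}
(\sym,\bd)\colon \Ell_*\xrightarrow{\ \cong\ } h_*(T^*Z^\circ)\oplus h_*(\partial Z),
\qquad
\ind_a=\ind_{Z^\circ}\circ\sym .
\end{equation}
Here $\bd$ is the difference of the two bundles over the boundary, and $\ind_{Z^\circ}$ is the index map of the bundle $Z^\circ$ of manifolds without boundary.

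For compact $G$ and $Y$, the map $\ind_{Z^\circ}$ is the topological index of Atiyah and Singer \cite{AS1,AS2}. Hence $\ind_a=\ind_t$ in $K_G^{-i}(Y)$ and in $KR_G^{-i}(Y)$, for all $i$. The same topological description applies to isometric actions of any group on $X$. Combined with the Higson--Kasparov theorem, it also computes the index for all smooth actions of discrete groups with the Haagerup property, such as amenable and free groups (Corollary \ref{haagerup}). For the remaining actions, \eqref{intro} reduces the index problem to the one without boundary, for which we do not claim a complete topological formula.

All of this remains true without the transmission condition, that is, for truncated pseudodifferential operators of the kind studied in \cite{Es,RS2}. The index theorem holds even when the fibers have corners (Theorem \ref{corners}).

The closest earlier work on group actions concerns discrete groups, a single manifold and complex K-theory. Savin and Sternin \cite{SS} gave a homotopy classification of elliptic problems with shifts. Boltachev and Savin \cite{BS} proved a cohomological index formula for isometric actions of groups of polynomial growth. Recently Ewert, Savin and Schrohe \cite{ESS} obtained a decomposition of the form \eqref{intro} for a class of isometric partial actions of amenable groups. They showed that its second summand does not contribute to the index if the group has polynomial growth. In \eqref{intro} the second summand has index zero for every group and every action. Our results are K-theoretic, and we do not discuss cohomological formulas.

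The proof in \cite{MSS2} passes to the double of $Z$, which requires a collar preserved by the structure group. We use a semiclassical deformation instead. For a single operator this idea is due to Aastrup, Nest and Schrohe \cite{ANS}, and our use of relative K-theory follows Debord and Skandalis \cite{DS}. The invariant metric is replaced by the following observation. Under all diffeomorphisms, the boundary symbols transform as sections of a bundle of Toeplitz algebras whose structure group is the $ax+b$ group. That group is amenable and has no nontrivial compact subgroup. By a theorem of Kasparov, a fiber that is trivial in KK-theory is then equivariantly trivial, and the bundle has vanishing K-theory whatever group acts on it.

Section \ref{sec:single} constructs the deformation for one manifold and determines its symbol algebra. Section \ref{sec:K} introduces families and group actions and proves the classification. Section \ref{sec:index} contains the index theorem and its consequences, and Section \ref{sec:corners} treats corners. Two appendices supply the Atiyah--Singer theorem and the equivariant embeddings in the generality we need.

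\section{The calculus for a single manifold}\label{sec:single}

Let $X$ be a compact manifold of dimension $n\ge1$ with nonempty boundary, contained in an $n$-manifold $M$ without boundary. We work on $H=L^2(X)\oplus L^2(\partial X)$, formed with half-densities so that $\Diff(X)$ acts unitarily. We write $\cK$ for the compact operators on $H$ and $e$ for the projection onto $L^2(X)$. An auxiliary Riemannian metric is used in formulas, and $\jb\xi=(1+|\xi|^2)^{1/2}$.

We start with operators on the normal line; see \cite[Chapter 7]{Do} for the classical facts used. Let $\Pi$ be the projection of $L^2(\R)$ onto the Hardy space $H^2$, the Fourier image of $L^2(\R_+)$, and put $T(f)=\Pi f|_{H^2}$. Let $\cT$ and $\cT_0$ be the C$^*$-algebras generated by the $T(f)$ with $f\in C[-\infty,\infty]$ and $f\in C_0(\R)$, respectively. Then $\cT_0$ contains $\cK(H^2)$, the quotient is $C_0(\R)$, and $K_*(\cT_0)=0$. By the universal coefficient theorem,
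\begin{equation}\label{T0}
KK(\cT_0,\cT_0)=0 .
\end{equation}
Since $[\Pi,f]$ is compact for $f\in C_0(\R)$, the algebra $\cT_0$ is an ideal in $\cT$. On $H^2\oplus\C$ put
\[
\cW=\cT+\cK(H^2\oplus\C),\qquad \cW_0=\cT_0+\cK(H^2\oplus\C).
\]
The action of $\cW$ on $\cW_0/\cK(H^2\oplus\C)=C_0(\R)$ gives a homomorphism $\rho\colon\cW\to C[-\infty,\infty]$ with $\rho(T(f))=f$. There is also a surjection
\[
\mu\colon\cW\to C[0,1],\qquad \mu(T(f))(u)=(1-u)f(-\infty)+uf(\infty),\qquad \ker\mu=\cW_0 .
\]
Indeed, the conjugates $T(f(\lambda\,\cdot))$ of $T(f)$ converge $*$-strongly, as $\lambda\to\infty$, to $f(-\infty)(1-T_+)+f(\infty)T_+$. Here $T_+=T(1_{\R_+})$ has spectrum $[0,1]$ by the Hartman--Wintner theorem. This defines $\mu$ on $\cT/\cT_0=\cW/\cW_0$. It is injective there, because $\cT/\cT_0$ is generated by $1$ and a positive contraction that is sent to the function $u$.

Let $B^*X=T^*X\cup S^*X$ be the radial compactification, and let $\nu$ be the inward unit conormal. We call the points $\pm\infty\nu$ of $S^*X|_{\partial X}$ the \emph{poles}. The map
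\[
(\xi',\tau)\longmapsto\xi'+\tau\jb{\xi'}\nu
\]
extends to a continuous map $B^*\partial X\times[-\infty,\infty]\to B^*X|_{\partial X}$. It sends $\tau=\pm\infty$ to the poles, and $B^*\partial X\times\R$ homeomorphically onto their complement. Thus each $a\in C(B^*X)$ gives functions $a_\eta\in C[-\infty,\infty]$ of $\tau$, which depend continuously on $\eta\in B^*\partial X$.

\begin{definition}\label{defS}
Let $\cS$ consist of the pairs $(a,w)\in C(B^*X)\oplus C(B^*\partial X,\cW)$ such that $\rho(w(\eta))=a_\eta$ and $\mu(w(\eta))$ depends only on the base point of $\eta$. Let $\cS_0$ be the ideal of pairs with $a\in C_0(T^*X)$ and $w\in C_0(T^*\partial X,\cW_0)$.
\end{definition}

We obtain a homomorphism $\mu\colon\cS\to C(\partial X\times[0,1])$. By Tietze's theorem there are exact sequences
\begin{gather}
0\to C_0(B^*X^\circ)\to\ker\mu\to C(B^*\partial X,\cW_0)\to0,\label{seq1}\\
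0\to C_0(T^*X^\circ)\to\cS_0\to C_0(T^*\partial X,\cW_0)\to0.\label{seq2}
\end{gather}

By a \emph{semiclassical operator} of order $m$ we mean a continuous family $(P_t)_{0<t\le1}$ of pseudodifferential operators with the following properties. The kernels are supported in a fixed compact set and are $O(t^\infty)$ off the diagonal. Locally $P_t=p(x,tD)+tp'_t(x,tD)$, where $p$ is a classical symbol of order $m$ and the $p_t'$ are bounded as symbols of order $m-1$. We use these standard facts \cite[Appendix E]{DZ}. The class is invariant under diffeomorphisms, $p$ is a well defined function on the cotangent bundle, and every classical $p$ occurs. A commutator with a smooth function gains one order and a factor $t$. For $m=0$ one has $\limsup_{t\to0}\|P_t\|\le\sup|p|$.

Let $P,Q$ be such operators on $M$ of orders $0,-1$, and let $S,\Lambda$ be such operators on $\partial X$ of orders $0,\frac12$. Denote their symbols by $p,q,s,\ell$. With $r^+$ and $\gamma_0$ the restrictions to $X$ and to $\partial X$, we consider on $H$ the families
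\begin{equation}\label{gens}
P_{t,+}=r^+P_t|_{L^2(X)},\qquad K_t=t^{1/2}r^+Q_t\gamma_0^*\Lambda_t,\qquad S_t .
\end{equation}
Locally $K_t=r^+\tilde Q_tJ_t\tilde\Lambda_t$. Here $\tilde Q$ and $\tilde\Lambda$ have order zero and symbols $\tilde q=\jb\xi q$ and $\tilde\ell=\jb{\xi'}^{-1/2}\ell$, while
\[
J_t=t^{1/2}\jb{tD}^{-1}\gamma_0^*\jb{tD'}^{1/2}\colon L^2(\R^{n-1})\to L^2(\R^n)
\]
has norm $2^{-1/2}$. So the families \eqref{gens} are bounded. They commute with smooth functions up to $O(t)$, and so does $J_t$.

\begin{definition}\label{defP}
Let $\cP\subset C_b((0,1],\mathcal L(H))$ be the C$^*$-algebra generated by $C_0((0,1],\cK)$ and the families \eqref{gens}. Let $\cP_0$ be its ideal of $\cK$-valued families, and let $\cA=\{A_1:A\in\cP\}$.
\end{definition}

The classical principal symbols of $P_t$, $S_t$, $tQ_t$ and $t^{-1/2}\Lambda_t$ do not depend on $t$. Hence $A_t-A_1$ is compact for all $A\in\cP$, and $\cP/\cP_0=\cA/\cK$. To the generators we assign the following elements of $\cS$:
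\[
\sigma(P_+)=\Bigl(p,\begin{pmatrix}T(p_\eta)&0\\0&0\end{pmatrix}\Bigr),\quad
\sigma(K)=\Bigl(0,\begin{pmatrix}0&k\\0&0\end{pmatrix}\Bigr),\quad
\sigma(S)=\Bigl(0,\begin{pmatrix}0&0\\0&s\end{pmatrix}\Bigr),
\]
where $k(\eta)=(2\pi)^{-1/2}\tilde\ell(\eta)\,\Pi(\jb\tau^{-1}\tilde q_\eta)\in H^2$.

\begin{proposition}\label{symbol}
These formulas define a surjective homomorphism $\sigma\colon\cP\to\cS$ with kernel $C_0((0,1],\cK)$, and $\cP_0=\sigma^{-1}(\cS_0)$. In particular $\cA/\cK=\cS/\cS_0$.
\end{proposition}

\begin{proof}
We use Simonenko's method of freezing coefficients \cite{Si}. Let $A$ be a $*$-polynomial in the families \eqref{gens}, and let $(a,w)$ be the same polynomial in their symbols.

\emph{Step} 1. Choose coordinates centered at $x\in X$, orthonormal at $x$, in which $X=\{x_n\ge0\}$ if $x\in\partial X$. Let $A^x_t$ be obtained from $A_t$ by freezing $p,q,s,\ell$ at $x$ and omitting the remainder terms. It acts on $L^2(\R^n_+)\oplus L^2(\R^{n-1})$ if $x\in\partial X$. For $x\in X^\circ$ we replace $K$ and $S$ by zero, and it acts on $L^2(\R^n)$. If $\kappa_t$ denotes the unitary dilation by $t$, then $A_t^x=\kappa_tA_1^x\kappa_t^{-1}$.

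For $x\in X^\circ$, the Fourier transform turns $A_1^x$ into multiplication by $a(x,\cdot)$. For $x\in\partial X$, the Fourier transform and the substitution $\xi_n=\jb{\xi'}\tau$ turn it into multiplication by $w(x,\cdot)$. Thus $\sup_x\|A^x_1\|=\|(a,w)\|$.

Let $\varphi$ run through the smooth functions with $0\le\varphi\le1$ that are supported in the chart and equal to $1$ near $x$. Then
\begin{equation}\label{freeze}
\inf_\varphi\,\limsup_{t\to0}\|\varphi(A_t-A^x_t)\varphi\|=0 .
\end{equation}
For semiclassical operators of order zero this follows from the norm estimate, since their symbols are continuous on the radial compactification. The factors $r^+$ and $J_t$ are not changed by freezing. All factors commute with $\varphi$ up to $O(t)$, so \eqref{freeze} passes to products.

\emph{Step} 2. An element of $\cP$ that tends to $0$ as $t\to0$ is $\cK$-valued, because its essential norm is constant. So the norm of $\cP/C_0((0,1],\cK)$ is $\limsup_{t\to0}\|A_t\|$, and $C(X)$, acting on both summands of $H$, is central in this quotient. By the local principle for central subalgebras \cite[Chapter 7]{Do}, the norm is the supremum over $x$ of the fiber norms $\inf_\varphi\limsup_t\|\varphi A_t\varphi\|$. As $t\to0$ we have $\kappa_t^{-1}\varphi\kappa_t\to1$ strongly, and hence $\|\varphi A^x_t\varphi\|\to\|A_1^x\|$. By \eqref{freeze} the fiber norm at $x$ is $\|A^x_1\|$. Therefore
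\[
\limsup_{t\to0}\|A_t\|=\|(a,w)\| .
\]
This shows that $\sigma$ exists and has the stated kernel.

\emph{Step} 3. The elements $\sigma(P_+)$ with $p$ vanishing near the poles generate an algebra that contains $C_0(B^*X^\circ)$ and, modulo this ideal, equals $C(B^*\partial X,\cT_0)$. The $\sigma(S)$ generate the lower right corner. For $q=\xi_n\jb\xi^{-2}$ near $\partial X$ and $\ell=\jb{\xi'}^{1/2}$, the vector $k$ is constant and nonzero. Since $\cT_0\supset\cK(H^2)$, it follows from \eqref{seq1} that these elements together generate $\ker\mu$. Under $\mu$, the multiplication operators and one symbol with the values $0$ and $1$ at the two poles generate $C(\partial X\times[0,1])$. So $\sigma$ is onto.

If $p,s,\ell$ have compact support in the covariable, the families \eqref{gens} are $\cK$-valued. By the same argument and \eqref{seq2}, their symbols generate $\cS_0$. Thus $\sigma^{-1}(\cS_0)\subset\cP_0$.

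\emph{Step} 4. Suppose that $n\ge2$ or $x\in X^\circ$. As $t\to\infty$, the operators $A^x_t$ converge strongly to an operator $A^x_\infty$. By the Fourier description in Step 1, its norm is the supremum of $|a|$ on $S^*_xX$ if $x\in X^\circ$, and that of $\|w\|$ on $S_x^*\partial X$ if $x\in\partial X$. Under conjugation by $\kappa_\lambda$ with $\lambda\to\infty$, the operator $\varphi A^x_t\varphi$ tends strongly to $A_\infty^x$, and every compact operator tends strongly to $0$. Hence $\|\varphi A^x_t\varphi\|_\ess\ge\|A^x_\infty\|$. Since $\|A_t\|_\ess$ is constant, \eqref{freeze} gives
\begin{equation}\label{ess}
\|A_1\|_\ess\ge\|A^x_\infty\| .
\end{equation}
For $n=1$ and $x\in\partial X$ we apply the argument to $eAe$, and the limit is $\mu(w(x))(T_+)$.

In all cases $\|A_1\|_\ess$ dominates the norms of $a|_{S^*X}$, $w|_{S^*\partial X}$ and $\mu(w)$. By continuity this holds for every $A\in\cP$. Therefore $\sigma(\cP_0)\subset\cS_0$.
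\end{proof}

Let $\cS^\tr\subset\cS$ consist of the elements whose image under $\mu$ does not depend on $u\in[0,1]$. Put $\cP^\tr=\sigma^{-1}(\cS^\tr)$ and $\cA^\tr=\{A_1:A\in\cP^\tr\}$.

\begin{proposition}\label{BdM}
$\cA^\tr$ is the norm closure of the algebra of Boutet de Monvel operators of order and class zero on $H$, with orders normalized as in \cite{MSS2}.
\end{proposition}

\begin{proof}
By Step 3, $\cP^\tr$ is generated by $C_0((0,1],\cK)$, the $S$, the $K$ with $q=\xi_n\jb\xi^{-2}$ near $\partial X$, and the $P_+$ with $p$ independent of the covariable near the poles. These $P$ and $Q$ can be chosen with the transmission property. At $t=1$ the generators then belong to Boutet de Monvel's calculus. Their principal and boundary symbols are the restrictions of $a$ and $w$ to the cosphere bundles.

Conversely, the boundary symbol of any operator in the calculus is $T(p_\eta)$ plus a continuous family of compact operators, where $p$ takes the same value at both poles. By Tietze's theorem its pair of symbols is the restriction of an element of $\cS^\tr$. An element of the closure of the calculus with vanishing symbols is compact \cite[2.3.4.4, Theorem 1]{RS1}. So the operator lies in $\cA^\tr$.
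\end{proof}

Let $\Aff$ be the group of maps $\tau\mapsto\alpha\tau+\beta$ with $\alpha>0$. It acts unitarily on $H^2$, and hence continuously on $\cT$ and $\cT_0$, by $T(f)\mapsto T(f\circ g^{-1})$. Over $\partial X$, the cotangent lift of a diffeomorphism has the form
\[
\xi'+\xi_n\nu\longmapsto\Phi\xi'+(c\,\xi_n+l(\xi'))\nu,
\]
with $c>0$ and $l$ linear. It therefore acts on $\tau$ by
\begin{equation}\label{cocycle}
\tau\longmapsto\frac{c\jb{\xi'}}{\jb{\Phi\xi'}}\,\tau+\frac{l(\xi')}{\jb{\Phi\xi'}} .
\end{equation}
Both coefficients extend continuously to $B^*\partial X$, and the first remains positive. So \eqref{cocycle} is a continuous cocycle with values in $\Aff$.

\begin{proposition}\label{invariance}
The group $\Diff(X)$ acts continuously on $\cP$, $\cP^\tr$ and $\cP_0$, and hence on $\cS$. It acts on $a$ by the cotangent lift, on $\mu(w)$ through $\partial X$, and on the upper left corner of $w$ through the cocycle \eqref{cocycle}. Complex conjugation commutes with this action. It sends $a$ to $\bar a(x,-\xi)$ and $\mu(w)$ to $\overline{\mu(w)}(x,1-u)$.
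\end{proposition}

\begin{proof}
A diffeomorphism of $X$ extends to one between neighborhoods of $X$ in $M$. So it preserves the set of families \eqref{gens}; the positive factors by which $\gamma_0^*$ changes are absorbed in $\Lambda$. Complex conjugation also preserves this set. The stated formulas hold for the elements $\sigma(P_+)$, which generate $e\cS e$ by Step 3. The components $a$ and $\mu(w)$ depend only on this corner.

Continuity follows from a standard category argument. Write $\alpha_\phi$ for the action of $\phi$, and fix $A\in\cP$ and $\delta>0$. The representation on $H$ is strongly continuous, so $F=\{\phi:\|\alpha_\phi A-A\|\le\delta\}$ is closed. Since $\cP$ is separable by Proposition \ref{symbol}, countably many left translates of $F$ cover the Polish group $\Diff(X)$. By Baire's theorem $F^{-1}F$ is a neighborhood of the identity, and $\|\alpha_\phi A-A\|\le2\delta$ on it.
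\end{proof}

\section{Equivariant K-theory of the families algebra}\label{sec:K}

From now on $\cA,\cP,\cS$ denote either the algebras of Definitions \ref{defS} and \ref{defP} or their versions $\cA^\tr,\cP^\tr,\cS^\tr$. All statements hold for both choices. Apart from $\Diff(X)$, spaces and groups are locally compact, Hausdorff and second countable, and C$^*$-algebras are separable.

Let $Z\to Y$ be a bundle with fiber $X$ and structure group $\Diff(X)$. Tangent and cotangent bundles are taken along the fibers. Let $G$ act compatibly on $Z$ and $Y$, in such a way that in local trivializations the action is given by continuous maps from open subsets of $G\times Y$ to $\Diff(X)$.

To include Real structures, fix a continuous homomorphism $\varepsilon\colon G\to\{\pm1\}$ with kernel $G_0$. A \emph{$G$-$Y$-algebra} is a complex $C_0(Y)$-algebra with a compatible continuous action in which $g$ is linear if $\varepsilon(g)=1$ and antilinear otherwise. On functions and operators we compose the geometric action of $g\notin G_0$ with complex conjugation. Accordingly, $g$ acts on $T^*Z$ by $\varepsilon(g)$ times its cotangent lift.

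By Proposition \ref{invariance}, the algebras $\cA,\cK,\cP,\cP_0,\cS,\cS_0$ give bundles associated with $Z\to Y$. Their continuous sections vanishing at infinity form $G$-$Y$-algebras $\fA,\fK,\fP,\fP_0,\fS,\fS_0$, and
\[
\fA/\fK=\fP/\fP_0=\fS/\fS_0 .
\]
In the transmission case, the algebra of \cite[Section 2]{MSS2} is the full corner $e\fA e$.

\begin{definition}
By $h_*$ we mean any of the following functors on $G$-$Y$-algebras.
\begin{itemize}
\item[(K)] $h_i(A)=KO_i\bigl((A\otimes_{C_0(Y)}D)\rtimes G\bigr)$ for a $G$-$Y$-algebra $D$. The tensor product and the crossed product are the maximal ones, and the crossed product is formed as a real C$^*$-algebra.
\item[(E)] If $\varepsilon=1$: the equivariant E-theory $h_i(A)=E^G_i(D,A)$ of \cite{GHT}, for a $G$-algebra $D$.
\end{itemize}
For a space $S$ we write $h_i(S)=h_i(C_0(S))$. An algebra is \emph{acyclic} if all these functors vanish on it. A homomorphism is an \emph{equivalence} if it induces isomorphisms for all of them.
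\end{definition}

Each $h_*$ is homotopy invariant and has long exact sequences for all equivariant extensions. The inclusion of an invariant full corner is an equivalence, so $h_*$ is invariant under equivariant Morita equivalence. In particular $h_*(\fK)=h_*(Y)$.

For $\varepsilon=1$ and $D=C_0(Y)$, case (K) is the complex K-theory of $A\rtimes G$. If moreover $G$ is compact, then $h_i(S)=K_G^{-i}(S)$ by the Green--Julg theorem. If instead $G=G_0\times\Z/2$ with $G_0$ compact, then $h_i(S)=KR_{G_0}^{-i}(S)$. Other choices of $D$ give indices with C$^*$-algebra coefficients. By the Yoneda lemma, case (E) turns our results into statements about classes in $E^G$.

\begin{lemma}\label{acyclic}
\textup{(a)} A $G$-$Y$-algebra that is acyclic for $G_0$ is acyclic for $G$.

\textup{(b)} Let $L$ be an amenable Lie group with finitely many components and maximal compact subgroup $L_c$. Let $F$ be an $L$-algebra with $KK^{L_c}(F,F)=0$. Let $P\to S$ be a $G_0$-equivariant principal $L$-bundle over a $G_0$-space $S$ over $Y$. Then the section algebra $C_0(S,P\times_LF)$ is acyclic for $G_0$.
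\end{lemma}

\begin{proof}
(a) Suppose $\varepsilon\ne1$. Let $A$ be the given algebra, and put $A'=A\otimes_{C_0(Y)}D$ and $R=A'\rtimes G$. Then $R\otimes_\R\C=(A'\oplus\overline{A'})\rtimes G$, where the elements outside $G_0$ interchange the summands. This algebra is Morita equivalent to $A'\rtimes G_0$, so its K-theory vanishes. There is an exact sequence
\[
\cdots\to KO_{i-1}(R)\xrightarrow{\ \eta\ }KO_i(R)\to K_i(R\otimes_\R\C)\to KO_{i-2}(R)\to\cdots
\]
in which $\eta^3=0$ \cite[Theorem 2.1]{Sch}. Thus $\eta$ is both bijective and nilpotent, and $KO_*(R)=0$.

(b) For such a group $L$, restriction $KK^L\to KK^{L_c}$ is bijective, because Kasparov's element $\gamma$ equals $1$ \cite[\S5]{K2}. So $KK^L(F,F)=0$. The functor $F'\mapsto h_i(C_0(S,P\times_LF'))$ on $L$-algebras is homotopy invariant, stable and split exact. By Thomsen's theorem \cite{T}, every such functor factors through $KK^L$. It therefore vanishes on $F$.
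\end{proof}

Let $\hat B\subset C_0(B^*Z)$ consist of the functions that do not depend on the covariable over $\partial Z$. As in \cite{MSS2} there is an extension
\begin{equation}\label{beta}
0\to C_0(T^*Z^\circ)\to\hat B\to B\to0,
\end{equation}
where $B\subset C_0(S^*Z)$ is defined by the same condition. We call its connecting map $\beta$. The map $a\mapsto(a,\,a|_{\partial Z}\,e)$ embeds $\hat B$ in $\fS$ and induces $\iota\colon B\to\fA/\fK$. We regard $C_0(Z)$ as a subalgebra of $\hat B$.

\begin{theorem}\label{Kth}
The maps
\[
C_0(T^*Z^\circ)\to\fS_0,\qquad C_0(Z)\to\hat B\to\fS,\qquad \iota\colon B\to\fA/\fK
\]
are equivalences.
\end{theorem}

\begin{proof}
By \eqref{seq2} and Proposition \ref{invariance}, the corner of $\fS_0/C_0(T^*Z^\circ)$ cut out by $e$ is the section algebra of a $G_0$-equivariant bundle over $T^*\partial Z$ with fiber $\cT_0$ and structure group $\Aff$. It is acyclic by \eqref{T0} and Lemma \ref{acyclic}. The corner is invariant, and it is full because $\cT_0\supset\cK(H^2)$. So the first map is an equivalence. The same argument with \eqref{seq1} shows that $C_0(B^*Z^\circ)\to\ker\mu$ is an equivalence.

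The map $\hat B\to\fS$ induces $C_0(\partial Z)\to\mu(\fS)$ on the quotients by these two ideals. In the transmission case this is the identity. Otherwise it is the inclusion in $C_0(\partial Z\times[0,1])$, and contracting $[0,1]$ to $\frac12$ shows that it is an equivariant homotopy equivalence. By the five lemma $\hat B\to\fS$ is an equivalence. Comparing \eqref{beta} with the extension $0\to\fS_0\to\fS\to\fA/\fK\to0$, we see that $\iota$ is one too.

Finally, $C_0(Z^\circ)\to C_0(B^*Z^\circ)$ has restriction to the zero section as a left inverse. The kernel of that restriction is the section algebra of a bundle over $S^*Z^\circ$ with contractible fiber $C_0(0,\infty]$, whose structure group consists of the positive dilations. It is acyclic by Lemma \ref{acyclic}. The five lemma now shows that $C_0(Z)\to\hat B$ is an equivalence.
\end{proof}

Let $m\colon C_0(Z)\oplus C_0(\partial Z)\to\fA/\fK$ be given by multiplication on the two summands of $H$, and let $Cm$ be its mapping cone. Put
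\[
\Ell_i=h_i(Cm).
\]
In case (K), $\Ell_0$ is the usual relative K-group. Its cycles are pairs of projections together with an invertible symbol between their ranges, taken up to stable homotopy. For example, let $G$ and $Y$ be compact. Equivariant bundles $E_j\to Z$ and $F_j\to\partial Z$, $j=1,2$, are the ranges of invariant projections in $(C(Z)\oplus C(\partial Z))\otimes\End R$ for some representation $R$. So every invariant elliptic family from $(E_1,F_1)$ to $(E_2,F_2)$ defines an element of $\Ell_0$.

Suppose that $0\to\fB_0\to\fB\to\fA/\fK\to0$ is an equivariant extension with an equivariant lift of $m$ to $\fB$. The inclusion of $\fB_0$ in the mapping cone of $\fB\to\fA/\fK$ is an equivalence, since the quotient is contractible. The lift therefore induces a map
\[
d_\fB\colon\Ell_i\to h_i(\fB_0),
\]
natural in $\fB$. Its composition with the canonical map $h_{i+1}(\fA/\fK)\to\Ell_i$ is the connecting map of the extension. Multiplication operators provide compatible lifts for $\fB=\fP$, $\fA$ and $\fS$.

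\begin{definition}\label{defsym}
The \emph{symbol class} is the map
\[
\sym\colon\Ell_i\xrightarrow{\ d_\fS\ }h_i(\fS_0)\cong h_i(T^*Z^\circ).
\]
We write $\bd\colon\Ell_i\to h_i(\partial Z)$ for the map induced by the projection $Cm\to C_0(\partial Z)$.
\end{definition}

\begin{theorem}\label{class}
The map $(\sym,\bd)\colon\Ell_i\to h_i(T^*Z^\circ)\oplus h_i(\partial Z)$ is an isomorphism. On classes coming from $h_{i+1}(\fA/\fK)$, the symbol class is given by $\beta\circ\iota_*^{-1}$.
\end{theorem}

\begin{proof}
Let $m_0$ be the restriction of $m$ to $C_0(Z)$. Since $C_0(Z)\to\fS$ is an equivalence, so is the map from $Cm_0$ to the mapping cone of $\fS\to\fA/\fK$. Thus the composition of $h_i(Cm_0)\to\Ell_i$ with $\sym$ is an isomorphism. This splits the long exact sequence of $0\to Cm_0\to Cm\to C_0(\partial Z)\to0$ and proves the first claim. The second is the naturality of connecting maps for $\hat B\to\fS$.
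\end{proof}

\section{The equivariant family index theorem}\label{sec:index}

\begin{definition}
The \emph{analytic index} is $\ind_a=d_\fA\colon\Ell_i\to h_i(\fK)=h_i(Y)$.
\end{definition}

For an invariant elliptic family, with $G$ and $Y$ compact, this is the usual index bundle.

Next let $U\to Y$ be a $G$-bundle of manifolds without boundary. Its tangent groupoid \cite[II.5]{C}, \cite{LMN} is
\[
\TT U=TU\times\{0\}\ \cup\ (U\times_YU)\times(0,1].
\]
We form $C^*(\TT U)$ with half-densities, so that it is a $G$-$Y$-algebra. The evaluation $\ev_0\colon C^*(\TT U)\to C_0(T^*U)$ has contractible kernel. The evaluation $\ev_1$ takes values in the algebra of compact families, which is Morita equivalent to $C_0(Y)$. The index map of $U$ is
\[
\ind_U=\ev_{1*}\circ\ev_{0*}^{-1}\colon h_i(T^*U)\to h_i(Y).
\]

A \emph{Euclidean embedding} of $Z$ is an equivariant fiberwise embedding $j$ of $Z$ in a real $G$-vector bundle $V\to Y$ with an invariant metric, subject to one condition. If $N$ is the normal bundle of $Z^\circ$, then for some $c>0$ the map $(z,v)\mapsto j(z)+cv/\jb v$ must embed $N$ as an open subbundle of $V$. Such embeddings exist if $Y$ is compact and $G$ acts through a compact group, and if $G$ is discrete and acts properly and cocompactly on $Y$; see Appendix \ref{app:emb}.

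The normal connection identifies $T^*N$ with the pullback of $N\otimes\C$ to $T^*Z^\circ$, and $T^*V=V\otimes\C$. With the Thom isomorphisms $\theta$ of Appendix \ref{app:AS} and extension by zero, the construction of Atiyah and Singer reads
\[
\ind_\AS\colon h_i(T^*Z^\circ)\xrightarrow{\ \theta_N\ }h_i(T^*N)\longrightarrow h_i(T^*V)\xrightarrow{\ \theta_V^{-1}\ }h_i(Y).
\]

\begin{definition}
If $Z$ has a Euclidean embedding, the \emph{topological index} is $\ind_t=\ind_\AS\circ\sym$.
\end{definition}

\begin{theorem}\label{main}
Let $G$ act on $Z\to Y$ by fiberwise diffeomorphisms. With or without the transmission condition, and for every $h_*$ and every $i$,
\[
\ind_a=\ind_{Z^\circ}\circ\sym\colon\ \Ell_i\to h_i(Y).
\]
In particular $\ind_a$ vanishes on the summand $h_i(\partial Z)$ of Theorem \ref{class}. If $Z$ has a Euclidean embedding, then $\ind_a=\ind_t$.
\end{theorem}

\begin{proof}
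An element $f\in C_c^\infty(\TT X^\circ)$ acts for $t>0$ by a kernel that is locally of the form $t^{-n}f(x,(x-y)/t,t)$. This is a $\cK$-valued semiclassical operator supported in the interior, and its symbol is the Fourier transform of $f|_{t=0}$. We obtain a homomorphism $C^*(\TT X^\circ)\to\cP_0$ that commutes with diffeomorphisms and with complex conjugation. For families it gives a commutative diagram of $G$-$Y$-algebras
\[
\begin{CD}
C_0(T^*Z^\circ)@<{\ev_0}<<C^*(\TT Z^\circ)@>{\ev_1}>>e\fK e\\
@VVV @VVV @VVV\\
\fS_0@<{\sigma}<<\fP_0@>{\ev_1}>>\fK .
\end{CD}
\]
By Proposition \ref{symbol}, $\sigma$ is onto with contractible kernel, so it is an equivalence. So are $\ev_0$ and, by Theorem \ref{Kth}, the left vertical map. Hence the middle vertical map is an equivalence.

Given $x\in\Ell_i$, let $y\in h_i(C^*(\TT Z^\circ))$ be the preimage of $d_\fP(x)$. Naturality of $d$ gives
\[
\sigma_*d_\fP(x)=d_\fS(x),\qquad \ev_{1*}d_\fP(x)=d_\fA(x).
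\]
Therefore $\ev_{0*}y=\sym(x)$ and $\ev_{1*}y=\ind_a(x)$, which is the asserted formula. For a Euclidean embedding we have $\ind_{Z^\circ}=\ind_\AS$ by Proposition \ref{AS}.
\end{proof}

Theorems \ref{class} and \ref{main} give the statements predicted in \cite{MSS2}.

\begin{corollary}\label{compact}
Let a compact group $G_0$ act on $Z\to Y$, with $Y$ compact. Then $\ind_a=\ind_t$ in $K_{G_0}^{-i}(Y)$. If an involution of $Z\to Y$ commuting with $G_0$ is given, possibly the trivial one, the same holds in $KR_{G_0}^{-i}(Y)$. For $i=0$ this applies to invariant (Real) elliptic families between arbitrary equivariant (Real) bundles. In both theories and in all degrees, the connecting map of $0\to\fK\to\fA\to\fA/\fK\to0$ equals $\ind_\AS\circ\beta\circ\iota_*^{-1}$.
\end{corollary}

For the trivial group, complex K-theory and $i=0$, the last assertion is the main theorem of \cite{MSS2}. There $\ind_\AS$ is computed on the double, which gives the same map because an embedding of the double restricts to one of $Z$. The base in \cite{MSS2} need not be metrizable, but a bundle and a family over it are always pulled back from a metrizable quotient.

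\begin{remark}
In the equivariant theory it matters that the two bundles may differ. Let the circle rotate a disc $X$, with $Y$ a point. In the long exact sequence of \eqref{beta}, the map $K_G(T^*X^\circ)\to K_G(X)$ is multiplication by the Euler class $(1-z)(1-z^{-1})$ on $\Z[z,z^{-1}]$. It is injective, so $K_1^G(\fA/\fK)=0$, and every invariant elliptic endomorphism has index zero. On $\Ell_0$, in contrast, the index is onto $\Z[z,z^{-1}]$.
\end{remark}

An action with no invariant metric has no Euclidean embedding. For discrete groups it acquires one after the base is multiplied by a suitable proper space.

\begin{corollary}\label{haagerup}
Let $G$ be discrete, $Y$ compact, $\varepsilon=1$ and $h_*=K_*(\,\cdot\rtimes G)$. Let $D$ be a $G$-algebra over a proper $G$-space $W$. Let $b\in KK^G(\C,D)$ and $d\in KK^G(D,\C)$, and put $\gamma=b\otimes_Dd$. For each $x\in\Ell_i$ there is an invariant open set $U\subset W$ such that $Z\times U\to Y\times U$ has a Euclidean embedding and $b_*\sym(x)$ is the image of a class
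\[
y\in K_i\bigl((C_0(T^*Z^\circ)\otimes D|_U)\rtimes G\bigr).
\]
With $\ind_\AS$ formed for this embedding,
\[
\gamma\cdot\ind_a(x)=d_*\ind_\AS(y).
\]
If $G$ has the Haagerup property, the data can be chosen with $\gamma=1$, and the formula computes $\ind_a(x)$ itself.
\end{corollary}

\begin{proof}
The space $W$ is an increasing union of invariant open sets $U$ with cocompact closure. Continuity of K-theory gives $U$ and $y$. Proposition \ref{emb}, applied over $Y\times\overline U$, gives the embedding.

The maps that define $\ind_{Z^\circ}$ commute with the changes of coefficients $b_*$ and $d_*$. With coefficients in $D|_U$, the map $\ind_{Z^\circ}$ is the index map of $Z^\circ\times U\to Y\times U$ for the coefficient algebra $C(Y)\otimes D|_U$. By Proposition \ref{AS} it equals $\ind_\AS$. The formula now follows from Theorem \ref{main}. The existence of $D,b,d$ with $\gamma=1$ for groups with the Haagerup property is the theorem of Higson and Kasparov \cite{HK}.
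\end{proof}

\begin{remark}
Let $G$ be discrete, $\varepsilon=1$ and $Y$ a point. Elements of $\cA\rtimes G$ act on $H$ as boundary problems with shifts. Such a problem is Fredholm if its symbol is invertible over $(\cA/\cK)\rtimes G$. Its Fredholm index is then the image of $\ind_a\in K_0(C^*G)$ under the trivial representation. By Theorem \ref{main} it depends only on the symbol class, with no assumption on $G$ or on the action. Partial actions whose domains are unions of components of $X$, as in \cite{ESS}, reduce to this case. The crossed products of the symbol and function algebras are then direct sums of matrix algebras over the crossed products by the stabilizers of components.
\end{remark}

\section{Manifolds with corners}\label{sec:corners}

Now let $X\subset M$ be a compact manifold with corners, and let $H=L^2(X)$. Let $\cP$ be generated by $C_0((0,1],\cK)$ and the truncations $P_{t,+}$ of all semiclassical operators of order zero. Define $\cP_0$ and $\cA$ as before, so that $\cA$ is generated by the truncated classical pseudodifferential operators of order zero. Put $\cS=\cP/C_0((0,1],\cK)$, and let $\cS_0$ be the image of $\cP_0$.

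The argument of Proposition \ref{invariance} shows that $\Diff(X)$ acts continuously on these algebras. So the families algebras are defined for any $G$-bundle $Z\to Y$ with fiber $X$. We define $\Ell_*$ and $\ind_a$ by means of $m\colon C_0(Z)\to\fA/\fK$.

\begin{theorem}\label{corners}
For fibers with corners, $C_0(T^*Z^\circ)\to\fS_0$ is an equivalence. With $\sym$ as in Definition \ref{defsym}, we have $\ind_a=\ind_{Z^\circ}\circ\sym$. If $Z$ has a Euclidean embedding, then $\ind_a=\ind_t$.
\end{theorem}

We do not claim the analogue of Theorem \ref{class} here. It would require the K-theory of the homogeneous model operators at a corner, whereas the index theorem needs only the following lemma.

Let $\Omega=\R^{n-k}\times\R_+^k$, with indicator function $\chi$, and put $T_\Omega(a)=\chi a(D)\chi$. Let $\cT(\Omega)$ be generated by the $T_\Omega(a)$ with $a$ continuous on the radial compactification of $\R^n$. Let $\cT_0(\Omega)$ be generated by those with $a\in C_0(\R^n)$. For $A\in\cT(\Omega)$ let $A_\infty$ be the $*$-strong limit of $\kappa_tA\kappa_t^{-1}$ as $t\to\infty$. This defines a homomorphism that sends $T_\Omega(a)$ to $T_\Omega(a_\infty)$, where $a_\infty$ is the radial limit of $a$.

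\begin{lemma}\label{low}
The kernel of $A\mapsto A_\infty$ is $\cT_0(\Omega)\cong C_0(\R^{n-k})\otimes\cT_0^{\otimes k}$.
\end{lemma}

\begin{proof}
Let $g_R$ be the indicator function of $[-R,R]^n$. Let $\cN$ be the closure of the union of the algebras $g_R(D)\mathcal L(L^2(\R^n))g_R(D)$. Bounded Fourier multipliers multiply $\cN$ into itself, and those vanishing at infinity belong to $\cN$.

The operator $\chi$ also multiplies $\cN$ into itself. For this we need $\|(1-g_R(D))\chi g_r(D)\|\to0$ as $R\to\infty$, for fixed $r$. Since $\chi$ and $g_R$ are tensor products, it suffices to treat one variable. There the Fourier transformed kernel is a multiple of $(\xi-\zeta)^{-1}$ on $\{|\xi|>R,\ |\zeta|\le r\}$, and its Hilbert--Schmidt norm tends to $0$.

As $a-a_\infty$ vanishes at infinity, it follows that $A-A_\infty\in\cN$ for every product $A$ of generators, and then for all $A\in\cT(\Omega)$. Choose $u_R\in C_c(\R^n)$ with $g_R\le u_R\le1$. For $f\in C_0(\R^n)$ we have $T_\Omega(f)\in\cN$, and so
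\[
T_\Omega(a)T_\Omega(f)=\lim_{R\to\infty}T_\Omega(au_R)T_\Omega(f)
\]
in norm. Thus $\cT_0(\Omega)$ is an ideal, with approximate unit $T_\Omega(u_R)$. If $A_\infty=0$, then $A\in\cN$, and hence $A=\lim_RAT_\Omega(u_R)\in\cT_0(\Omega)$. The reverse inclusion is clear.

Finally, the Fourier transform identifies $T_\Omega(f_0\otimes\dots\otimes f_k)$ with $f_0\otimes T(f_1)\otimes\dots\otimes T(f_k)$. These elements generate the whole tensor product, because each factor has an approximate unit consisting of generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corners}]
Let $X_k$ be the manifold of points near which $X$ is modeled on $\Omega=\R^{n-k}\times\R^k_+$. The proofs of \eqref{freeze}, of the formula for the fiber norm, and of \eqref{ess} apply with $\Omega$ in place of the half-space. They show that $\cS$ is a $C(X)$-algebra with fiber $\cT(\Omega)$ at $x\in X_k$, and that $A^x_\infty=0$ for $A\in\cS_0$. By Lemma \ref{low}, the fiber of $\cS_0$ is contained in $\cT_0(\Omega)$. On the other hand, the $P_+$ with $p\in C_c^\infty(T^*X)$ generate a $C(X)$-subalgebra of $\cS_0$ whose fiber is all of $\cT_0(\Omega)$. By a partition of unity this subalgebra is $\cS_0$.

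Filter $\cS_0$ by the invariant ideals $C_0(X_0\cup\dots\cup X_k)\cS_0$. Evaluation in the fibers identifies the $k$-th subquotient with the algebra of $C_0$-sections of a bundle over $T^*X_k$ with fiber $\cT_0^{\otimes k}$. Indeed, evaluation is isometric, sends the generators to continuous sections, and is onto over each point of $X_k$.

A change of corner coordinates permutes the $k$ boundary defining functions and multiplies them by positive functions. On the fibers of $T^*X|_{X_k}\to T^*X_k$ it therefore acts through the group $L=\Aff^k\rtimes S_k$, where $S_k$ is the symmetric group. So $L$ is the structure group of our bundle, and diffeomorphisms act by bundle automorphisms, as one checks on the generators.

The group $L$ is amenable, with maximal compact subgroup $S_k$. The tensor power $A\mapsto A^{\otimes k}$ takes KK-equivalences to $KK^{S_k}$-equivalences; this is \cite[Lemma 2.4]{CEKN}, which extends a result of Izumi. By \eqref{T0} we get $KK^{S_k}(\cT_0^{\otimes k},\cT_0^{\otimes k})=0$ for $k\ge1$. Lemma \ref{acyclic} shows that the corresponding subquotients of $\fS_0$ are acyclic. The ideal for $k=0$ is $C_0(T^*Z^\circ)$, so its inclusion is an equivalence. This is the only part of Theorem \ref{Kth} used in the proof of Theorem \ref{main}, and that proof now applies without change.
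\end{proof}

\appendix

\section{The index theorem without boundary}\label{app:AS}

We adapt the proof of Atiyah and Singer \cite{AS1} to the functors $h_*$. Deformation groupoids are used in the manner of \cite[II.5]{C} and \cite{DLN}.

Let $\cG$ be a continuous family of Lie groupoids with an action of $G$. Its adiabatic groupoid $A\cG\times\{0\}\cup\cG\times(0,1]$ defines, as in Section \ref{sec:index}, a map
\[
\ind_\cG=\ev_{1*}\ev_{0*}^{-1}\colon h_*(A^*\cG)\to h_*(C^*\cG).
\]
It is natural for restriction to closed invariant sets of units and for the inclusion of open subgroupoids.

Let $N\to S$ be a real $G$-vector bundle of rank $k$ with an invariant metric and orthonormal frame bundle $P$, where $S$ is a $G$-space over $Y$. The groupoid $N\times_SN$ gives a map $\ind_{N/S}\colon h_*(N\otimes\C)\to h_*(S)$. Here we identify $T^*\R^k$ with $\C^k$ by $z=x+i\xi$.

A class in the $O(k)$-equivariant Real K-theory of an algebra $F$ is a difference of invariant Real projections in $F^+\otimes\End R$, for some representation $R$. On passing to associated bundles, these projections define homomorphisms from $C_0(S)$. By split exactness and Morita invariance we get a map $h_*(S)\to h_*(C_0(S,P\times_{O(k)}F))$. It depends only on the class and is natural in $F$. The \emph{Thom map} $\theta_N$ is the one given by the Bott class $\lambda\in KR_{O(k)}(\C^k)$.

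\begin{lemma}\label{thom}
The maps $\theta_N$ and $\ind_{N/S}$ are inverse isomorphisms.
\end{lemma}

\begin{proof}
The tangent groupoid of $\R^k$ computes the analytic index, and the analytic index of $\lambda$ in $R(O(k))$ is $1$ by \cite{AS1}. Since $RO(O(k))\to R(O(k))$ is injective, its Real index is $1$ as well. Naturality in $F$ gives $\ind_{N/S}\circ\,\theta_N=\mathrm{id}$.

The class $\lambda$ is invertible in $KK^{O(k)}$ by equivariant Bott periodicity \cite[\S5]{K1}. By \cite{T}, the map $\theta_N$ is therefore an isomorphism for $G_0$, and so is $\ind_{N/S}$. This means that the mapping cone of $\ev_1$ is acyclic for $G_0$. By Lemma \ref{acyclic}(a) it is acyclic for $G$, so $\ind_{N/S}$ is an isomorphism for $G$.
\end{proof}

\begin{proposition}\label{AS}
For every Euclidean embedding of $Z$ we have $\ind_{Z^\circ}=\ind_\AS$.
\end{proposition}

\begin{proof}
Put $U=Z^\circ$, and let $\pi\colon N\to U$ be the normal bundle. Let $\cH$ be the pullback of the groupoid $\TT U$ along $N\times[0,1]\to U\times[0,1]$. It is Morita equivalent to $\TT U$. Its restriction to $t=1$ is $N\times_YN$, and its restriction to $t=0$ is $(N\times_UN)\times_UTU$. After a Fourier transform along $TU$, the index map of the latter groupoid is $\ind_{N'/T^*U}$, where $N'$ is the pullback of $N$ to $T^*U$.

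The Lie algebroid of $\cH$ consists, over the parameter $t$, of the pairs $(v,u)\in TN\times_UTU$ with $d\pi(v)=tu$. The normal connection is invariant, and it identifies this bundle with $\pi^*(N\oplus TU)$ for all $t$. Thus $A^*\cH\cong T^*N\times[0,1]$, and at $t=0$ this is the identification $T^*N=N'\otimes\C$ used to define $\ind_\AS$. Restriction to $t=0$ and to $t=1$ gives a commutative diagram
\[
\begin{CD}
h_*(T^*N)@<{\cong}<<h_*(T^*N\times[0,1])@>{\cong}>>h_*(T^*N)\\
@V{\ind_{N'/T^*U}}VV @V{\ind_\cH}VV @VV{\ind_N}V\\
h_*(T^*U)@<{\ev_{0*}}<<h_*(C^*(\TT U))@>{\ev_{1*}}>>h_*(Y).
\end{CD}
\]
Hence $\ind_N=\ind_U\circ\ind_{N'/T^*U}$. By Lemma \ref{thom} this says $\ind_U=\ind_N\circ\,\theta_N$. Since $N$ is open in $V$, the map $\ind_N$ is extension by zero followed by $\ind_V$. Finally $\ind_V=\theta_V^{-1}$, again by Lemma \ref{thom}.
\end{proof}

\section{Equivariant embeddings}\label{app:emb}

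The following is the argument of Mostow and Palais, applied to families. See \cite{EM} for general embedding theorems of this kind.

\begin{proposition}\label{emb}
A $G$-bundle $Z\to Y$ of compact manifolds with boundary or corners has a Euclidean embedding in each of the following cases.
\begin{itemize}
\item[(a)] $Y$ is compact and $G$ acts through a compact group. This includes the case where $Y$ is a point and $G$ acts isometrically.
\item[(b)] $G$ is discrete and acts properly and cocompactly on $Y$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We may assume that $G$ is compact. Let $\mathcal F$ be the Fr\'echet space of real functions on $Z$ all of whose fiberwise derivatives exist and are continuous. A partition of unity on $Y$ gives a fiberwise embedding $Z\to\R^k$, and such embeddings form an open subset of $\mathcal F^k$. By the Peter--Weyl theorem we may take its components in a finite-dimensional invariant subspace $R\subset\mathcal F$. Evaluation is then an equivariant fiberwise embedding in $V=Y\times R^*$.

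(b) By \cite[Corollary 2.7]{LO}, a finite proper $G$-CW-complex carries a $G$-vector bundle whose fibers are multiples of the regular representations of the stabilizers. The space $Y$ maps equivariantly to such a complex, so it carries such a bundle $V_0$. We regard $V_0$ as a real bundle.

Let $y\in Y$ have stabilizer $G_y$. Choose a $G_y$-invariant neighborhood $O$ of $y$ such that $GO=G\times_{G_y}O$ and $V_0|_O$ is equivariantly trivial, and such that there is a fiberwise embedding $f\colon Z|_O\to\R^k$. The map $z\mapsto(f(g^{-1}z))_{g\in G_y}$ embeds $Z|_O$ equivariantly in $O\times\R[G_y]^k\subset V_0^k|_O$. It extends to an equivariant embedding over $GO$. Finitely many of the sets $GO$ cover $Y$. We multiply the corresponding embeddings by an invariant partition of unity on $Y$ and take their direct sum.

In both cases an invariant metric on $V$ exists by averaging. The radius $c$ of the tubular neighborhood can be chosen uniformly, because $Y/G$ and the fibers are compact.
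\end{proof}

\end{document}
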